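\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\def\be {\begin{equation}}
\def\ee {\end{equation}}

\begin{document}
\title{Inverse approach to Einstein's equations for heat-conducting fluids: flow, equation of state and heat law from the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the inverse approach to Einstein's equations for fluids with energy flux and no anisotropic stress, so that it determines the material as well as the flow and needs no symmetry. We ask whether a given metric is generated by a fluid with a conserved particle number, a stable equation of state with subluminal sound, and a Fourier or causal Cattaneo heat law. For non-barotropic fluids in any dimension $d\ge4$, we give necessary and sufficient local conditions on an open dense set and describe all compatible equations of state. The test uses only algebra and differentiation. For warped products of class $B_1$ it takes a closed form: the fibre must have constant curvature, and the rest is decided by the signs of two explicit quadratics on $(0,1)$. We exhibit a metric with isotropic pressure that satisfies the energy conditions strictly, and yet neither it nor any nearby metric is generated by such a fluid.
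\end{abstract}
\maketitle

\section{Introduction}

Exact solutions of the Einstein Field Equations with heat flux are widely used as models of radiating stars and of the early universe \cite{KSHM,Krasinski}. Most are found by imposing isotropy of the pressure on a metric ansatz and then reading the density, pressure and flux from the Einstein tensor. This leaves open whether any substance behaves in the way that the solution requires.

An inverse approach, which starts from the metric, was developed by Ishak and Lake \cite{IL} for fluids without flux. Richardson and Ishak \cite{RI} included the flux. For warped products of class $B_1$ they computed, in three types of coordinates, the flows with vanishing anisotropic stress, and they gave a sufficient condition for the fluid to be perfect. The pointwise algebra of such energy tensors in four dimensions is classical \cite{HN}; see \cite{Gergely} for a recent account.

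For perfect fluids much more is known. Conditions on the metric are available in every dimension \cite{KT}. Coll and Ferrando \cite{CF} found when a perfect fluid solution admits an equation of state, and Coll, Ferrando and S\'aez \cite{CFS} determined all such equations of state. Conducting fluids in equilibrium, where the flux is zero, have also been considered \cite{CFS2}. With non-zero flux, thermodynamic consistency has been checked for individual solutions, e.g.\ \cite{Ponce}, and obstructions to Fourier's law have been found for the effective fluids of scalar-tensor gravity \cite{PM}. We know of no published counterpart of the theory of \cite{CF,CFS} for a non-zero flux.

We therefore consider the following question. Given a metric, which stable heat-conducting materials, if any, generate it? From \cite{CF,CFS} we take the idea of using the density and pressure as coordinates on the space of states. The new difficulty is that the particle density and the temperature are both constrained by the metric, and the Gibbs relation couples them nonlinearly.

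Section II finds the flows in an arbitrary spacetime and Section III defines the materials. The main results are in Section IV, which solves the local problem without symmetry, and in Section V, which reduces it to explicit inequalities for the spacetimes of \cite{RI}. Like the earlier framework, the procedure can be carried out in any coordinates. All fields are smooth and all existence statements are local.

\section{Relativistic fluids and their flows in an arbitrary spacetime}

The spacetime has dimension $d\ge4$ and signature $(-,+,\dots,+)$, and the units are such that $T_{ab}=G_{ab}$. By a \emph{flow} we mean a future-directed unit timelike field $u^a$ with no anisotropic stress:
\be
T_{ab}=w\,u_au_b+p\,g_{ab}+q_au_b+u_aq_b,\qquad w=\rho+p,\qquad q_au^a=0 .
\label{source}
\ee
We write $q^a=q\,e^a$ with $q\ge0$ and $e^a$ a unit vector, and we regard $T=(T^a{}_b)$ as a matrix.

If $q=0$, the matrices $I,T,T^2$ are linearly dependent. If $q\neq0$, the matrix $S=T-pI$ annihilates the vectors orthogonal to $u$ and $e$, and
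\be
Su=-wu-qe,\qquad Se=qu .
\label{block}
\ee
This block has trace $-w$ and determinant $q^2$, and it is not a multiple of the identity. So the minimal polynomial of $S$ is $x(x^2+wx+q^2)$. The matrices $I,T,T^2$ are then independent, and there is a unique relation
\be
T^3=c_2T^2+c_1T+c_0I ,
\label{cubic}
\ee
in which $c_2=3p-w$ is the sum of the roots. Since ${\rm tr}\,T=d\,p-w$, we obtain
\be
p=\frac{{\rm tr}\,T-c_2}{d-3},\qquad S=T-pI,\qquad w=-{\rm tr}\,S,\qquad q^2=\tfrac12\big(w^2-{\rm tr}\,S^2\big).
\label{scalars}
\ee

Conversely, suppose that $I,T,T^2$ are independent and that (\ref{cubic}) holds. Define $p,S,w,q^2$ by (\ref{scalars}). A flow can exist only if $q^2>0$ and the image of $S$ is a timelike 2-plane, and it must lie in that plane. Take an orthonormal basis $e_0,e_1$ of the plane with $e_0$ future directed, and put $k_\pm=e_0\pm e_1$ and $S_\pm=S_{ab}k_\pm^ak_\pm^b$. The trace and determinant of $S$ on the plane give
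\[
S_{ab}k_+^ak_-^b=w,\qquad S_+S_-=w^2-4q^2 .
\]
The future unit vectors of the plane are
\be
u=\tfrac12\big(\zeta^{1/2}k_++\zeta^{-1/2}k_-\big),\qquad \zeta>0 .
\label{flow}
\ee
Such a vector is a flow exactly when $S_{ab}$ vanishes on its normal $\zeta^{1/2}k_+-\zeta^{-1/2}k_-$, that is, when
\be
S_+\zeta^2-2w\zeta+S_-=0 .
\label{quad}
\ee
The discriminant is $16q^2>0$, so the roots are simple and the flows are smooth. The coefficients $S_\pm$ cannot both vanish, because $I,T,T^2$ are independent. Counting the positive roots gives the following.

\medskip\noindent
\textbf{Result 1.} \emph{Where $I,T,T^2$ are dependent, every flow has $q=0$. Where they are independent, a flow exists if and only if (\ref{cubic}) holds, $q^2>0$, the image of $S$ is a timelike 2-plane, and either $w^2<4q^2$ or $w(S_++S_-)>0$. The flows are given by (\ref{flow}) and (\ref{quad}). There are two if $w^2>4q^2$ and one otherwise. They have the same $\rho$, $p$ and $q$.}
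\medskip

The dependent case is the perfect fluid problem solved in \cite{KT}.

A warped product of class $B_1$ has $d=4$ and
\be
ds^2=ds^2_{\Sigma_1}(x^1,x^2)+M^2(x^1,x^2)\,ds^2_{\Sigma_2}(x^3,x^4),
\label{B1}
\ee
where the base $\Sigma_1$ is Lorentzian and the fibre $\Sigma_2$ is Riemannian. The vectors tangent to $\Sigma_2$ are eigenvectors of $T$ with eigenvalue $G^3_3$. If $q\ne0$, equation (\ref{block}) shows that only $p$ has a two-dimensional eigenspace. Hence $p=G^3_3$ and every flow is tangent to $\Sigma_1$, as was assumed in \cite{RI}. For any flow tangent to $\Sigma_1$, the determinant of (\ref{block}) gives
\be
G^1_2G^2_1-(G^1_1-G^3_3)(G^2_2-G^3_3)=-q^2 .
\ee
The left side is the closure relation of \cite{RI}. Its vanishing was shown there to be only sufficient for zero flux in null and diagonal coordinates. We see that it is necessary and sufficient in all coordinates.

\section{Fluids with energy flux in local thermal equilibrium}

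From now on $u$ is a smooth flow with $w>0$. A dot denotes $u^a\nabla_a$, the expansion is $\theta$, and $D_a=h_a{}^b\nabla_b$ with $h_{ab}=g_{ab}+u_au_b$. We put
\be
Q=\dot\rho+w\theta .
\ee
By energy conservation, $Q=-\nabla_aq^a-\dot u_aq^a$ is the rate of heating.

A \emph{material} consists of a pressure $p$, a temperature $\Theta>0$, a specific entropy $s$, a conductivity $\kappa>0$ and a relaxation time $t_r$. All are functions of $\rho$ and of the particle density $n>0$. With $\nu=\ln n$ and $\tau=\ln\Theta$, they obey the Gibbs relation
\be
n\Theta\,ds=\sigma,\qquad \sigma\equiv d\rho-w\,d\nu .
\label{gibbs}
\ee
The material \emph{generates} the metric with flow $u$ if there is a function $n$ on spacetime for which the pressure in (\ref{source}) is $p(\rho,n)$ and
\begin{align}
&\nabla_a(nu^a)=0,\label{number}\\
&D_a\tau+\dot u_a+\lambda q_a+\beta\,h_a{}^b\dot q_b=0,\qquad \lambda=\frac1{\kappa\Theta},\quad \beta=\frac{t_r}{\kappa\Theta}.\label{heat}
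\end{align}
For $\beta\equiv0$, equation (\ref{heat}) is Eckart's form of Fourier's law \cite{Eckart}. For $\beta>0$ it is the Cattaneo, or truncated Israel--Stewart, law \cite{IS}. We treat the two laws together. Equation (\ref{number}) is equivalent to $\sigma(u)=Q$.

The forms $d\nu$ and $\sigma$ are a basis on the space of states. We define $c^2,\Gamma,C$ by
\be
dp=wc^2\,d\nu+\Gamma\sigma,\qquad d\tau=\Gamma\,d\nu+C\sigma,\qquad
\mathsf H=\begin{pmatrix}wc^2&\Gamma\\ \Gamma&C\end{pmatrix}.
\label{hess}
\ee
The same $\Gamma$ appears twice. Indeed, (\ref{gibbs}) is integrable if and only if $d\sigma=(d\nu+d\tau)\wedge\sigma$, while the first equation in (\ref{hess}) gives $d\sigma=(1+\Gamma)\,d\nu\wedge\sigma$.

Here $c$ is the speed of sound. The matrix $\mathsf H$ represents $n$ times the Hessian of $\rho/n$ as a function of $(1/n,s)$, so thermodynamic stability means $\mathsf H>0$. Since
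\[
d\rho\wedge dp=w(\Gamma-c^2)\,d\nu\wedge\sigma ,
\]
the pair $(\rho,p)$ gives coordinates near a state exactly when $\Gamma\neq c^2$. We then call the material \emph{non-barotropic} at that state.

For the Cattaneo law we also require causality about equilibrium \cite{HL}. Consider a longitudinal perturbation of a uniform state at rest in flat space, with velocity $v$ and flux $j$. It obeys
\[
\partial_t\nu=-\partial_xv,\qquad \sigma(\partial_t)=-\partial_xj,\qquad
\mathsf N\,\partial_t\binom{v}{j}=-\partial_x\binom{p}{\tau}-\binom{0}{\lambda j},\qquad
\mathsf N=\begin{pmatrix}w&1\\1&\beta\end{pmatrix}.
\]
The squared characteristic speeds are the roots $X$ of $\det(\mathsf H-X\mathsf N)=0$. For $\mathsf H>0$, both lie in $(0,1)$ if and only if $\mathsf N>\mathsf H$. We therefore call a material \emph{admissible} if
\be
0<c^2<1,\qquad \delta\equiv C-\frac{\Gamma^2}{wc^2}>0,\qquad \lambda>0,
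\label{adm}
\ee
and if, for the Cattaneo law,
\be
\beta>\beta_0\equiv C+\frac{(1-\Gamma)^2}{w(1-c^2)}=\delta+\frac1w\left[1+\frac{(\Gamma-c^2)^2}{c^2(1-c^2)}\right].
\label{adm2}
\ee
These conditions are open, so for a local problem it is enough to impose them at one state. Fourier's law is never causal; for it, (\ref{adm}) restricts only the equation of state and the sign of $\kappa$.

\section{Formalism for spacetimes without symmetry}

\subsection{Reduction to the state plane}

The metric defines a map $\Phi=(\rho,p)$ from spacetime to the state plane. We work near an event $x_0$ and put $y_0=\Phi(x_0)$. In this section the materials are non-barotropic at $y_0$. This is no restriction if $d\rho\wedge dp\ne0$ at $x_0$.

On the plane we introduce the forms
\be
A=d\tau-\frac{dp}{w},\qquad B=d\nu-\frac{d\rho}{w},\qquad \Omega=\frac{dp\wedge d\rho}{w^2}.
\ee
Then $dA=-\Omega$ and $dB=\Omega$. The Gibbs relation requires $wBe^{-\nu-\tau}$ to be closed. Since $dw/w-d\nu-d\tau=-A-B$, this means $dB=A\wedge B$. So an equation of state is a solution of
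\be
dA=-\Omega,\qquad dB=\Omega,\qquad A\wedge B=\Omega .
\label{structure}
\ee
Conversely, a solution with $B_p\neq0$ determines $n$ and $\Theta$ up to constant factors, and then $s$ up to an additive constant. The condition $B_p\neq0$ says that $(\rho,n)$ are coordinates. From (\ref{hess}),
\be
c^2=-\frac{B_\rho}{B_p},\qquad \Gamma=c^2-\frac1{wB_p},\qquad C=\frac1w\Big(2\Gamma-c^2-\frac{A_p}{B_p}\Big).
\label{dict}
\ee
At a given state, this is a bijection between the pairs with $A\wedge B=\Omega$ and $B_p\ne0$, and the triples with $\Gamma\ne c^2$. Note also that (\ref{structure}) is invariant under the exchange $(A,B,\Omega)\to(B,A,-\Omega)$.

Equations (\ref{number}) and (\ref{heat}) become
\begin{align}
&B_\rho\,\dot\rho+B_p\,\dot p+Q/w=0,\label{N}\\
&A_\rho D_a\rho+A_pD_ap+\lambda q_a+\beta h_a{}^b\dot q_b+\big(\dot u_a+D_ap/w\big)=0 .\label{H}
\end{align}
Their coefficients are known functions on spacetime, but the unknowns must be functions of state. We first remove this mismatch.

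We shall have to decide finitely many ranks, starting with that of $\Phi$, and the vanishing of finitely many functions. We call $x_0$ \emph{regular} if each of these ranks is constant near $x_0$, and each of these functions is either non-zero at $x_0$ or identically zero near it. Ranks are lower semicontinuous, and a map of constant rank is locally open onto its image. Hence the regular events form an open dense set.

Each of (\ref{N}) and (\ref{H}) has the form $\ell_i\cdot(\xi,1)=0$. Here $\xi$ is the list of its $m\le4$ unknowns, and the rows $\ell_i$ are $\mathbb R^{m+1}$-valued functions on spacetime. If $V$ is a vector field with $V\rho=Vp=0$, then $V\xi=0$, and so $(V\ell_i)\cdot(\xi,1)=0$ as well.

Let $E_j$ be the span of the rows and of their derivatives of order at most $j$ along such fields. Once $E_{j+1}=E_j$, the space $E_j$ is closed under these derivatives and the sequence stops. This happens for some $j\le m$. Call the final space $E$, and take its basis in reduced echelon form. The derivative of a basis row along $V$ lies in $E$ and vanishes in the pivot columns, so it is zero. The basis rows are therefore functions of state.

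The original equations are thus equivalent to the linear system $E\cdot(\xi,1)=0$ on the image of $\Phi$. If this system is inconsistent for (\ref{N}) or for (\ref{H}), there is no material. Otherwise we obtain two smooth affine bundles:
\begin{itemize}
\item the bundle $\mathcal B$ of allowed values of $B$;
\item the bundle $\mathcal T$ of allowed values of $(A,\lambda,\beta)$, with $\beta=0$ for Fourier's law.
\end{itemize}
Let $\mathcal A$ be the projection of $\mathcal T$ onto the component $A$. The projection has constant rank, so each section of $\mathcal A$ lifts to a section of $\mathcal T$ through any prescribed point above its value at $y_0$. It remains to solve (\ref{structure}) with $A\in\mathcal A$ and $B\in\mathcal B$. We denote by $\mathcal J$ the set of values $(A,B)$ that the local solutions take at $y_0$.

\subsection{Solution on the state plane}

Assume that $d\rho\wedge dp\ne0$. The fibres of $\mathcal A$ and $\mathcal B$ are then points, lines or planes. We use one elementary fact repeatedly. Let $X\neq0$ be a vector field and $F_0$ a function, and consider
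\be
dA=-\Omega,\qquad A(X)=F_0 .
\label{transport}
\ee
Write $A=A^0+dF$, where $dA^0=-\Omega$. Then $XF=F_0-A^0(X)$, and $F$ may be prescribed freely on any curve transverse to $X$. So the solutions of (\ref{transport}) depend on one arbitrary function of one variable, and they take at $y_0$ every value with $A(X)=F_0$. The same holds for $B$.

\medskip\noindent
{\it Case 1: one of the fibres is a point.} By the exchange symmetry we may assume that $B$ is known. We need $dB=\Omega$ and $B\ne0$. The equation $A\wedge B=\Omega$ then fixes $A(X)$, where $X$ spans the kernel of $B$, and so defines a line. Intersect this line with $\mathcal A$.
\begin{itemize}
\item If the intersection is empty, there is no solution.
\item If it is a point, this point gives the only candidate, which is a solution if and only if $dA=-\Omega$.
\item If it is the whole line, we have the problem (\ref{transport}). There is one arbitrary function, and every point of the line occurs in $\mathcal J$.
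\end{itemize}

\medskip\noindent
{\it Case 2: one fibre is a plane and the other is not a point.} Say that $\mathcal A$ is the plane. Take any pair at $y_0$ with $B\in\mathcal B$ and $A\wedge B=\Omega$. Extend $B$ to a section of $\mathcal B$ with $dB=\Omega$, using the analogue of (\ref{transport}) if $\mathcal B$ is a line. Then extend $A$ as in Case 1. So $\mathcal J$ consists of all such pairs. There are two arbitrary functions of one variable if $\mathcal B$ is a line, and no restriction on the equation of state if $\mathcal B$ is a plane.

\medskip
In the remaining cases both fibres are lines. Choose a frame $X,Y$ on the plane such that $\mathcal B$ prescribes $B(X)$. Write
\[
[X,Y]=\gamma_1X+\gamma_2Y,\quad \omega=\Omega(X,Y)\neq0,\quad A_1=A(X),\quad A_2=A(Y),\quad B_1=B(X),\quad b=B(Y).
\]
Then (\ref{structure}) reads
\begin{align}
&A_1b-A_2B_1=\omega,\label{s1}\\
&Xb=R_1(b)\equiv\gamma_2b+f,\qquad f\equiv\omega+YB_1+\gamma_1B_1,\label{s2}\\
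&XA_2-YA_1-\gamma_1A_1-\gamma_2A_2=-\omega .\label{s3}
\end{align}

\medskip\noindent
{\it Case 3: parallel lines.} Now $A_1$ and $B_1$ are known. If both vanish, (\ref{s1}) has no solution. Otherwise we may assume by symmetry that $B_1\neq0$, so that $A_2=(A_1b-\omega)/B_1$. With (\ref{s2}), equation (\ref{s3}) becomes $\Delta_1b+\Delta_0=0$, where
\be
\Delta_1=X\Big(\frac{A_1}{B_1}\Big),\qquad
\Delta_0=\frac{A_1f+\gamma_2\omega}{B_1}-X\Big(\frac{\omega}{B_1}\Big)-YA_1-\gamma_1A_1+\omega .
\ee
\begin{itemize}
\item If $\Delta_1\neq0$, the only candidate is $b=-\Delta_0/\Delta_1$, which is a solution if and only if it obeys (\ref{s2}).
\item If $\Delta_1\equiv0$ and $\Delta_0\ne0$, there is no solution.
\item If $\Delta_1\equiv\Delta_0\equiv0$, every solution of (\ref{s2}) will do. There is one arbitrary function, and $b(y_0)$ is free.
\end{itemize}

\medskip\noindent
{\it Case 4: transverse lines.} We choose $Y$ so that $\mathcal A$ prescribes $A_2$. The quantities
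\[
\mu=\omega+A_2B_1,\qquad l=\omega+XA_2-\gamma_2A_2
\]
are then known, and the system is
\be
A_1b=\mu,\qquad Xb=\gamma_2b+f,\qquad YA_1=-\gamma_1A_1+l .
\label{case4}
\ee

Suppose first that $\mu\neq0$. Then $b\ne0$ and $A_1=\mu/b$, and the last equation is the Riccati equation
\be
Yb=R_2(b)\equiv\Big(\gamma_1+\frac{Y\mu}{\mu}\Big)b-\frac{l}{\mu}\,b^2 .
\label{riccati}
\ee
Applying $[X,Y]$ to $b$ gives the compatibility condition of (\ref{s2}) and (\ref{riccati}):
\be
\Delta(b)\equiv XR_2-YR_1+R_1\,\partial_bR_2-R_2\,\partial_bR_1-\gamma_1R_1-\gamma_2R_2=0 .
\ee
Here $X$ and $Y$ act on the coefficients only, and $\Delta$ is a polynomial in $b$ of degree at most two.
\begin{itemize}
\item If all its coefficients vanish identically, Frobenius' theorem gives exactly one solution for each value $b(y_0)\neq0$.
\item Otherwise, include the coefficients and the discriminant among the functions that define regularity. There are then at most two distinct real roots, and they are smooth. A root gives a solution if and only if it is non-zero and obeys (\ref{s2}) and (\ref{riccati}).
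\end{itemize}

Suppose next that $\mu\equiv0$. We claim that $A_1\equiv0$ or $b\equiv0$ near $y_0$. If $f\neq0$, the zeros of $b$ lie on a curve by (\ref{case4}), and so $A_1\equiv0$. Likewise $l\neq0$ forces $b\equiv0$. If $f\equiv l\equiv0$, the set where $b\ne0$ is a union of integral curves of $X$, and the set where $A_1\ne0$ is a union of integral curves of $Y$. In a small box bounded by such curves, each curve of one family meets each curve of the other. Since $A_1b=0$, one of the two sets is empty, which proves the claim.

So there are two possible branches. The branch $A_1\equiv0$ exists if and only if $l\equiv0$, and on it $b$ is any solution of (\ref{s2}). The branch $b\equiv0$ exists if and only if $f\equiv0$, and on it $A_1$ is any solution of the last equation in (\ref{case4}). Each branch has one arbitrary function, and the value of its unknown at $y_0$ is free.

\subsection{Barotropic evolutions and the general result}

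If $\Phi$ has rank one, its image is a curve, and $\mathcal A$ and $\mathcal B$ are defined along that curve. We show that $\mathcal J$ then consists of all pairs in $\mathcal A\times\mathcal B$ at $y_0$ with $A\wedge B=\Omega$.

Extend such a pair to sections $\hat A,\hat B$ along the curve. Their tangential components cannot both vanish at $y_0$. By symmetry we assume that the one of $\hat B$ does not. We can choose $B$ with $dB=\Omega$ and $B=\hat B$ along the curve, because the first derivatives of a potential can be prescribed there. The kernel of $B$ is transverse to the curve. So (\ref{transport}) gives a solution $A$ of (\ref{structure}) with the same tangential component as $\hat A$. This component and the equation $A\wedge B=\Omega$ give $A=\hat A$ at $y_0$. Only tangential components enter (\ref{N}) and (\ref{H}), so these hold, with $\lambda$ and $\beta$ extended arbitrarily off the curve.

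If $\Phi$ is constant, only the values at $y_0$ matter, and the same description of $\mathcal J$ follows from Case 2. We have now proved the following.

\medskip\noindent
\textbf{Result 2.} \emph{Let $u$ be a flow with $w>0$ in a spacetime of dimension $d\geq4$. Fix one of the two heat laws, and let $x_0$ be regular.}

\emph{(i) An admissible non-barotropic material generates the metric near $x_0$ with flow $u$ if and only if there are $(A,B)\in\mathcal J$ with $B_p\ne0$, and $(A,\lambda,\beta)\in\mathcal T$ at $y_0$, for which the numbers (\ref{dict}) satisfy (\ref{adm}) and, for the Cattaneo law, (\ref{adm2}).}

\emph{(ii) If $d\rho\wedge dp\neq0$, then (i) covers all materials, and the compatible solutions of (\ref{structure}) are exactly those found in Cases 1--4. There are none, one, two, a one-parameter family, one or two families with an arbitrary function of one variable, or a family with two such functions, or else every solution is compatible.}
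\medskip

No differential equation has to be solved in order to apply this test. The derivatives of a function of state $F$ are found on spacetime from $dF=F_\rho\,d\rho+F_p\,dp$. The last step is a finite system of polynomial equations and inequalities in at most six real numbers.

For Fourier's law, a plane fibre of $\mathcal A$ with $d\rho\wedge dp\neq0$ is exceptional. It requires $D_a\rho=\lambda_1q_a$ and $D_ap=\lambda_2q_a$, with functions of state $\lambda_1,\lambda_2$ that do not both vanish. Then $u_a$ is proportional to $\lambda_2\,d\rho-\lambda_1\,dp$, which comes from the plane, so the flow has no vorticity. The class $B_1$ falls in this exceptional case, as we see next.

\section{Warped product spacetimes of class $B_1$}

\subsection{Formalism}

We assume that $q\neq0$ at $x_0$ and begin with the fibre of (\ref{B1}). Let $K$ be its Gauss curvature, which is an arbitrary function of $(x^3,x^4)$ in \cite{RI}. With $\Box$, $\nabla$ and the scalar curvature $R^{(1)}$ referring to $\Sigma_1$, the warped product formulas give
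\be
p=G^3_3=\frac{\Box M}{M}-\frac{R^{(1)}}2,\qquad
p-\rho=G^1_1+G^2_2=\frac{2\Box M}{M}+\frac{2(\nabla M\cdot\nabla M-K)}{M^2}.
\ee
For $V$ tangent to the fibre, we therefore have $Vp=0$ and $V\rho=2(VK)/M^2$.

The surfaces of constant $(x^3,x^4)$ are totally geodesic and contain $u^a$ and $q^a$. So they also contain $\dot u^a$ and $\dot q^a$, and (\ref{heat}) gives $V\tau=0$. For an admissible material $\det\mathsf H\neq0$, so $(p,\tau)$ are coordinates on its space of states. Hence $V\rho=0$, and $K$ is constant. This holds for barotropic materials as well.

Next we derive a condition that is valid in any spacetime. A prime denotes $e^a\nabla_a$, and $a=\dot u_be^b$. We assume that at $x_0$
\be
\dot\rho\,p'\neq\rho'\dot p ,
\label{nondeg}
\ee
so that $\Gamma\ne c^2$. With $z=c^2$, equations (\ref{gibbs}) and (\ref{hess}) give
\[
dp-z\,d\rho=(\Gamma-z)\,\sigma,\qquad d\tau=\frac{\Gamma}{wz}\,dp+\delta\,\sigma .
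\]
Particle conservation and the component of (\ref{heat}) along $e$ now read
\begin{align}
&\dot p-z\dot\rho=(\Gamma-z)\,Q,\label{c1}\\
&-\lambda q=\frac{\Gamma p'}{wz}+a+\delta\,\sigma(e)+\beta\dot q,\qquad \sigma(e)=\frac{p'-z\rho'}{\Gamma-z}.\label{c2}
\end{align}
Put $r=0$ for Fourier's law and $r=\dot q$ for the Cattaneo law. For the latter, write $\beta=\beta_0+\varepsilon$. In both cases $\lambda>0$ is equivalent to
\be
\frac{\Gamma p'}{wz}+a+\frac rw\left[1+\frac{(\Gamma-z)^2}{z(1-z)}\right]+\delta\,\big(\sigma(e)+r\big)+\varepsilon\,r<0 .
\label{ineq}
\ee
An admissible material thus provides numbers $z\in(0,1)$, $\Gamma\neq z$, $\delta>0$ and $\varepsilon>0$ that satisfy (\ref{c1}) and (\ref{ineq}).

For a metric (\ref{B1}) with constant $K$, the converse is also true. All the scalars above are then functions on $\Sigma_1$. By (\ref{nondeg}), $(\rho,p)$ are coordinates on $\Sigma_1$, so these scalars are functions of state. Equation (\ref{N}) is a single condition with $(\dot\rho,\dot p)\neq(0,0)$, so $\mathcal B$ is a line. All vectors in (\ref{H}) are parallel to $e$, so this equation just determines $\lambda$, and $\mathcal A$ is a plane. We are in Case 2, with no further regularity assumption. By (\ref{dict}), every solution of (\ref{c1}) and (\ref{ineq}) comes from an admissible material.

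It remains to eliminate $z,\Gamma,\delta,\varepsilon$. Suppose first that $Q=0$. Then (\ref{c1}) and (\ref{nondeg}) require $\dot\rho\neq0$ and $z=\dot p/\dot\rho$, and they give $p'\neq z\rho'$. Since $\Gamma$ is free, we can take it close to $z$ on the side that makes $\sigma(e)+r<0$. A large $\delta$ then satisfies (\ref{ineq}).

Suppose now that $Q\ne0$. Then (\ref{c1}) gives
\be
\Gamma=\frac{\dot p+zw\theta}{Q},\qquad \sigma(e)=\frac{Q\,(p'-z\rho')}{\dot p-z\dot\rho},
\ee
where the value of $z$ with $\dot p=z\dot\rho$, if there is one, is excluded. If $r<0$, a large $\varepsilon$ satisfies (\ref{ineq}). If $r\geq0$ and $\sigma(e)+r<0$, a large $\delta$ does. Otherwise the last two terms of (\ref{ineq}) are non-negative and can be made arbitrarily small, so (\ref{ineq}) is solvable exactly when the sum of the other terms is negative.

Multiply $\sigma(e)+r$ by $(\dot p-z\dot\rho)^2$, and multiply that sum by $wz(1-z)$. We obtain two polynomials of degree at most two:
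\begin{align}
P_1(z)&=(\dot p-z\dot\rho)\big[Q\,(p'-z\rho')+r\,(\dot p-z\dot\rho)\big],\\
P_2(z)&=(1-z)\left[\frac{(\dot p+zw\theta)\,p'}{Q}+zwa\right]+r\left[z(1-z)+\frac{(\dot p-z\dot\rho)^2}{Q^2}\right].
\end{align}
The excluded value of $z$ does not matter, because negativity is an open condition. This proves the following.

\medskip\noindent
\textbf{Result 3.} \emph{Let $u$ be a flow with $w>0$, $q\neq0$ and $\dot\rho p'\ne\rho'\dot p$ at $x_0$. Consider the following condition at $x_0$:}
\begin{itemize}
\item \emph{if $Q=0$, then $\dot\rho\neq0$ and $0<\dot p/\dot\rho<1$;}
\item \emph{if $Q\neq0$, then $r<0$, or one of $P_1,P_2$ is negative somewhere in $(0,1)$.}
\end{itemize}
\emph{In every spacetime, this condition is necessary for an admissible material to generate the metric near $x_0$ with flow $u$. In class $B_1$, such a material exists if and only if the condition holds and the fibre has constant curvature near $x_0$. The equations of state then depend on two arbitrary functions of one variable.}
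\medskip

The condition involves the derivatives of the metric up to third order at a single event. In particular, it settles the local question for spherically symmetric solutions at every event where the hypotheses hold.

\subsection{Application of the formalism to exact solutions}

\noindent
\textbf{Example-1: A metric that satisfies the energy conditions and has no admissible source}\\

Consider the plane symmetric metric
\be
ds^2=\frac{-dt^2+dx^2+dy^2+d\bar z^2}{U^2},\qquad
U=1-2t+\tfrac52t^2+\alpha t^3-\big(1+\tfrac32t+2t^2\big)x,
\label{ex1}
\ee
near the origin, where $\alpha$ is a constant. By the Appendix, $u=U\partial_t$ is a flow, and at the origin $\rho=9$, $p=1$ and $q=3$. Since $w>2q$, there is exactly one other flow $\tilde u$. In the frame of zero flux the energy density is $8$ and the principal pressures are $0,1,1$. So the weak, dominant and strong energy conditions hold strictly, for every $\alpha$. The data at the origin, each referred to its own flow, are
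\[
\begin{array}{l|cccccccc}
&\dot\rho&\rho'&\dot p&p'&\theta&a&\dot q&Q\\ \hline
u&-69&18&49+12\alpha&-36&6&1&2&-9\\[2pt]
\tilde u\ \ (\alpha=12)&-\frac{291}4&\frac{117}4&\frac{857}4&-\frac{399}4&\frac{39}{16}&\frac{167}{16}&\frac14&-\frac{387}8
\end{array}
\]

For $\alpha=-8$ and the flow $u$, condition (\ref{nondeg}) holds and $P_1(0)=-47(324-47r)$. This is negative for $r=0$ and for $r=2$. So the metric is generated by admissible materials with either heat law.

For $\alpha=12$ we have $|\dot\rho p'-\rho'\dot p|=990$, and both flows have the signs
\[
\dot\rho<0<\rho',\qquad p'<0<\dot p,\qquad Q<0,\qquad \theta>0,\qquad a>0,\qquad \dot q>0 .
\]
Hence $r\geq0$, and $P_1$ and $P_2$ are positive on $(0,1)$. No admissible material generates this metric, with either flow or either heat law. The obstruction comes from stability and causality: if $\delta$ could have either sign, (\ref{c2}) could be solved with $\lambda>0$.

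By Section II, the first derivatives of the flows and of $\rho,p,q$ depend continuously on the 3-jet of the metric. The signs above are strict, and the necessity in Result 3 uses no symmetry. Therefore no metric that is sufficiently $C^3$-close to this one near the origin has an admissible source.\\

\noindent
\textbf{Example-2: Solutions with a barotropic pressure}\\

Radiating stars with a relation $p=\phi(\rho)$ have been studied, e.g.\ in \cite{Wagh}. They violate (\ref{nondeg}), but they can be treated directly. Take a metric (\ref{B1}) with constant $K$ and $p=\phi(\rho)$. Assume that $w>0$, $q\neq0$, $d\rho\neq0$ and $(\dot\rho,Q)\ne(0,0)$ at $x_0$. A material with $p=\phi(\rho)$ has $c^2=d\phi/d\rho$, so it can be admissible only if $0<d\phi/d\rho<1$. We show that this inequality is also sufficient.

Choose $\Theta=w/n$ and $s=\int d\rho/w-\nu$. Then (\ref{gibbs}) holds, with $c^2=\Gamma=d\phi/d\rho$ and $\delta=1/w>0$. Particle conservation becomes $\dot s=Q/w$, which can be solved on $\Sigma_1$ with any value of $s'$ at $x_0$. The heat law becomes
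\[
-\lambda q=p'/w+a+s'+\beta\dot q .
\]
Take $\beta=0$ for Fourier's law, or a constant $\beta>\beta_0$ for the Cattaneo law. For $s'$ sufficiently negative, we have $\lambda>0$ and $\dot\rho s'\neq\rho'Q/w$. The latter makes $(\rho,s)$ coordinates on $\Sigma_1$, so $\lambda$ is a function of state, as required.\\

\noindent
\textbf{Example-3: Conformally flat solutions outside the plane symmetric family}\\

In the metric (\ref{ex1}), take instead $U=U_0(t)+\mathbf v(t)\cdot\mathbf x$, with the flow $u=U\partial_t$. Assume that $U_{tt}>0$, that $U_t\neq0$, and that $\mathbf v,\mathbf v_t,\mathbf v_{tt}$ are linearly independent. By the Appendix, $q_a$ and $D_a\rho$ are non-zero multiples of $\mathbf v_t$, the acceleration is $-\mathbf v$, and
\[
Dw=2U\,(U_{tt}\mathbf v+U\mathbf v_{tt}).
\]
In particular $d\rho\wedge dp\neq0$, so we may regard $\tau$ as a function of $(\rho,w)$. The component of Fourier's law along $\mathbf v_{tt}$ gives $\partial\tau/\partial w=0$, and the component along $\mathbf v$ then gives $-1=0$. So $\mathcal T$ is empty. This flow has isotropic pressure but obeys Fourier's law for no material, stable or not.

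\section{Summary}

The inverse approach of \cite{IL,RI} recovers the flow of a warped product spacetime from its metric. We have removed the symmetry and the restriction to four dimensions, and we have added the conditions that make the source a heat-conducting substance. Result 2 is a necessary and sufficient test for such a source and describes all the compatible equations of state. It extends the perfect fluid theory of \cite{CF,CFS} to a non-zero flux. Result 3 gives the test in closed form for the class $B_1$. Example-1 shows that isotropy of the pressure and the energy conditions do not suffice, and that their failure to do so is stable under perturbations of the metric.

The results are local, and Result 2 holds at regular events. When $d\rho\wedge dp\equiv0$, materials with $\Gamma=c^2$ have been treated only in the setting of Example-2. We have not shown that every alternative in Result 2(ii) is realized by some metric. Viscosity and the additional terms of the full Israel--Stewart law are not included, and causality is imposed about equilibrium only.

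\section{Appendix: Einstein tensor and kinematics for the conformally flat examples}

The metrics of Examples 1 and 3 belong to the known conformally flat family with heat flux \cite{Banerjee}. For $g_{ab}=U^{-2}\eta_{ab}$ with $U>0$ in four dimensions, the Einstein tensor in the orthonormal frame $U\partial_a$ is
\be
G_{\hat a\hat b}=2U\,\partial_a\partial_bU-\eta_{ab}\,\eta^{cd}\big(2U\,\partial_c\partial_dU-3\,\partial_cU\,\partial_dU\big).
\ee
If $U=U_0(t)+\mathbf v(t)\cdot\mathbf x$, the spatial Hessian of $U$ vanishes, so $u=U\partial_t$ is a flow. In this frame
\be
\rho=3\big(U_t^2-|\mathbf v|^2\big),\qquad w=2UU_{tt},\qquad \mathbf q=-2U\mathbf v_t,\qquad \theta=-3U_t,\qquad \dot{\mathbf u}=-\mathbf v .
\ee
For (\ref{ex1}) we have $e=U\partial_x$. These formulas give the first row of the table, together with $q'=-3$, $w'=-18$ and $\dot w=12\alpha-20$ at the origin.

For the second flow, let $\tanh\chi=2q/w$ and
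\be
\tilde u=\cosh\chi\,u+\sinh\chi\,e,\qquad \tilde e=-\sinh\chi\,u-\cosh\chi\,e .
\ee
Then $S^{ab}=\tfrac12(w^2-4q^2)^{1/2}(u^a\tilde u^b+\tilde u^au^b)$. This is symmetric in $u$ and $\tilde u$, so $\tilde u$ is a flow, and its flux is $q\tilde e$. Using $\nabla_uu=ae$, $\nabla_eu=(\theta/3)e$ and $\nabla_be^b=3a$, we find
\begin{align}
\tilde\theta&=\cosh\chi\,(\theta+\chi')+\sinh\chi\,(3a+\dot\chi),\\
\tilde a&=-\cosh\chi\,(a+\dot\chi)-\sinh\chi\,(\theta/3+\chi').
\end{align}
At the origin, $\cosh\chi=5/4$, $\sinh\chi=3/4$ and $d\chi=(10\,dq-3\,dw)/32$. For $\alpha=12$ this gives $\dot\chi=-11$ and $\chi'=3/4$, and the second row of the table follows.

\end{document}
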